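\documentclass[10pt]{article}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sing}{\mathrm{s}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries Hydrodynamic Limit of the Symmetric Zero-Range Process with Reservoirs of Arbitrary Strength}
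\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We consider the symmetric zero-range process on $\{1,\ldots,N-1\}$, coupled at both ends to reservoirs which act at rates of order $N^{-\theta}$. We prove its hydrodynamic limit for every $\theta\in\mathbb R$ and for every sequence of initial measures with a macroscopic profile, assuming neither an entropy bound nor stochastic domination. The jump rate can be any non-decreasing function, or any function of at most exponential growth whose lower limit is the critical fugacity. For $\theta<1$ we obtain the conjectured Dirichlet boundary conditions. The reservoirs may be supercritical, and then the boundary value saturates at the critical fugacity. We also show that the condition on the lower limit cannot be dropped.
\end{abstract}

\section{Introduction}
A diffusive system placed between two reservoirs is the simplest setting in which matter is transported out of equilibrium. Microscopically, it is modelled by particles which hop on a lattice of spacing $1/N$ and are created and destroyed at its two ends. The problem is to derive the equation for their density as $N\to\infty$, together with its boundary conditions. For the symmetric \textit{exclusion process} with boundary rates of order $N^{-\theta}$, the limit is the heat equation with Dirichlet, Robin or Neumann conditions, according to whether $\theta<1$, $\theta=1$ or $\theta>1$; see \cite{bmns17} and \cite{gon19}.

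In the \textit{zero-range process} of Spitzer \cite{spi70}, a site holding $k$ particles sends one of them to each neighbour at rate $g(k)$. Its equilibrium states are product measures indexed by a fugacity, which cannot exceed a critical value $\varphi^*\in(0,\infty]$. On the torus, the entropy method of \cite{gpv88} leads, under suitable hypotheses, to the nonlinear equation $\partial_t\rho=\Delta\Phi(\rho)$, where $\Phi(\rho)$ is the fugacity at density $\rho$; see \cite[Chapter 5]{kl99}, and \cite{mmm24} for convergence rates. If the density at fugacity $\varphi^*$ is finite, the system condenses. The equation expected in that case is discussed in \cite{sh07}; subcritical profiles are treated in \cite{sta15}, and partial results for general profiles are given in \cite{ls19}. Atoms created by slow sites are studied in \cite{sx22}.

The open system was analysed by Levine, Mukamel and Sch\"utz \cite{lms05}, who computed its stationary state. They also observed that no stationary state exists under a strong boundary drive, and argued that a condensate then grows at the boundary and acts on the bulk as a critical reservoir. The hydrodynamic equation for $\theta\ge1$ was proposed in \cite{fmn21} and derived by Ara\'ujo, Gon\c{c}alves, Neumann and Ricciuti \cite{agnr25}, whose theorem is the closest to ours. It requires $g$ to be Lipschitz and non-decreasing and to satisfy a spectral gap bound. It also requires the stationary state to exist, to dominate the initial measure stochastically, and to be within relative entropy $O(N)$ of it. The case $\theta<1$ is left open there, and it is recorded as a conjecture in \cite{gnr26}. In \cite{agnr26} the Dirichlet problem is obtained as a limit of Robin problems, at the level of the equations.

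\vspace{1em}
\textbf{Our Contribution.}
We prove the hydrodynamic limit for all $\theta\in\mathbb R$, which settles this conjecture. The only condition on the initial measures is that they have a profile, and this profile can be any finite measure. We do not need a stationary state: for $\theta<1$, a reservoir of fugacity $\phi$ imposes the boundary value $\min\{\phi,\varphi^*\}$, as the picture of \cite{lms05} suggests. Of the hypotheses on $g$ in \cite{agnr25}, monotonicity alone suffices. It can also be replaced by the condition $\liminf_k g(k)=\varphi^*$ and an exponential growth bound, so that condensing rates such as $g(k)=1+b/k$ are covered.

One might hope that no condition beyond Lipschitz continuity is needed. We show that this is false, even for a bounded profile and under the entropy bound. Among slowly varying rates, the condition $\liminf_k g(k)=\varphi^*$ is in fact necessary and sufficient. When $\varphi^*=\infty$, it can be exchanged for the entropy bound.

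The proof is based on the height function of the process. The evolution of its $L^2$ norm controls the product of the occupation variable and the jump rate. We combine this identity with a local equilibrium inequality and with convex duality, and so identify the flux without a two-block estimate. The use of this norm is the $H^{-1}$ method of \cite{cy92} and \cite{fs97}, and related ways of avoiding the two-block estimate appear in \cite{var91} and \cite{su93}. Local equilibrium comes from a version of the free energy argument of Holley and Stroock \cite{hs77}, and the regularity of the limit is obtained as for gradient flows of convex functionals \cite{bre73}. The boundary is handled by an inequality for convex functions of the height. It gives the saturated boundary value directly, and, through an iteration in the style of De Giorgi, it rules out a boundary layer at a subcritical reservoir.

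\vspace{1em}
\textbf{Future Work.}
We do not characterise all the rates for which the limit holds. For instance, our theorems do not cover $g(k)=2+(-1)^k$, although it has none of the deep traps on which our counterexamples rely. We also leave out the degenerate case in which $\theta<1$ and a reservoir never removes particles. Finally, the proof uses compactness and gives no rate of convergence.

\vspace{1em}
\textbf{Outline.}
Section \ref{sec:model} contains the model and the results, and Section \ref{sec:proof} the proof of the main one, Theorem \ref{thm:main}. Appendix \ref{app:pde} gives the energy estimate and the uniqueness of weak solutions. Appendix \ref{app:aux} describes the stationary measures in infinite volume and proves the two complementary results.

\section{The Model and Statement of Results}\label{sec:model}
Let $\N:=\{0,1,\ldots\}$, $I_N:=\{1,\ldots,N-1\}$ and $\Omega_N:=\N^{I_N}$, and let $e_x$ be the configuration with a single particle, at $x$. The jump rate $g:\N\to[0,\infty)$ satisfies $g(0)=0$ and $g(k)>0$ for $k\ge1$. Fix $\theta\in\mathbb R$, $\kappa>0$ and $\alpha,\beta,\lambda,\delta\ge0$, with $\lambda,\delta>0$ if $\theta<1$. Set
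\begin{align*}
\mathcal L^Nf(\eta):={}&\sum_{x,y\in I_N,\ |x-y|=1}g(\eta(x))\,[f(\eta-e_x+e_y)-f(\eta)]\\
&+\frac{\kappa}{N^\theta}\Big\{\alpha[f(\eta+e_1)-f(\eta)]+\lambda g(\eta(1))[f(\eta-e_1)-f(\eta)]\Big\}\\
&+\frac{\kappa}{N^\theta}\Big\{\beta[f(\eta+e_{N-1})-f(\eta)]+\delta g(\eta(N-1))[f(\eta-e_{N-1})-f(\eta)]\Big\}.
\end{align*}
We write $\{\eta_t,t\ge0\}$ for the Markov process with generator $N^2\mathcal L^N$, and $\prob_{\mu^N}$ for its law when it starts from $\mu^N$. Particles enter at a constant rate, so the process does not explode.

\subsection{Invariant Measures}
Let $g(k)!:=g(1)\cdots g(k)$, with $g(0)!:=1$, and let $\varphi^*$ be the radius of convergence of $Z(\phi):=\sum_{k\ge0}\phi^k/g(k)!$. We always assume that $\varphi^*>0$. Whenever $Z(\phi)<\infty$, define the probability measure
\[
\nu_\phi(k):=\frac{1}{Z(\phi)}\frac{\phi^k}{g(k)!},\qquad k\in\N.
\]
Its mean $R(\phi)$ is a continuous, strictly increasing bijection from $[0,\varphi^*)$ onto an interval $[0,\rho_c)$, and $\rho_c=\infty$ if $\varphi^*=\infty$. We set $\Phi:=R^{-1}$ on $[0,\rho_c)$ and $\Phi:=\varphi^*$ on $[\rho_c,\infty)$. Since $g(k+1)\nu_\phi(k+1)=\phi\nu_\phi(k)$, every $\nu_\phi$ with finite mean $\varrho$, including the one with $\phi=\varphi^*$ if there is one, satisfies
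\begin{equation}\label{eq:moments}
E_{\nu_\phi}[g(k)]=\phi=\Phi(\varrho),\qquad E_{\nu_\phi}[(k-1)g(k)]=\phi\varrho.
\end{equation}
For $r,\phi\ge0$, let $\Psi(r):=\int_0^r\Phi$ and $\Psi^*(\phi):=\sup_{r\ge0}\{r\phi-\Psi(r)\}$. The function $\Psi^*$ is finite on $[0,\varphi^*)$ and infinite on $(\varphi^*,\infty)$, and $\Psi(r)=\sup_{\phi<\varphi^*}\{r\phi-\Psi^*(\phi)\}$. Moreover,
\begin{equation}\label{eq:fenchel}
r\phi\le\Psi(r)+\Psi^*(\phi),\quad\text{with equality if and only if }\phi=\Phi(r).
\end{equation}

If $\lambda,\delta>0$, let $\bar\varphi_N$ be the affine function on $I_N$ whose increment equals both $\kappa N^{-\theta}(\lambda\bar\varphi_N(1)-\alpha)$ and $\kappa N^{-\theta}(\beta-\delta\bar\varphi_N(N-1))$. Its values lie between $\alpha/\lambda$ and $\beta/\delta$. If $\max\bar\varphi_N<\varphi^*$, the product measure $\bar\nu_N$ with marginals $\nu_{\bar\varphi_N(x)}$ is invariant \cite[Section 3]{lms05}. This measure plays no role in Theorem \ref{thm:main}.

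\subsection{Assumptions on the Jump Rate}
Since $\varphi^*=\liminf_k(g(k)!)^{1/k}$, we always have $\liminf_kg(k)\le\varphi^*$. Our first assumption is that equality holds, which prevents large piles from acting as traps.

\medskip
\textbf{Assumption (NT).} $\liminf_{k\to\infty}g(k)=\varphi^*$.

\medskip
\textbf{Assumption (G).} Either $g$ is non-decreasing, or $g(k)\le e^{Ck}$ for some $C$ and all $k$.

\medskip
Both assumptions hold for every non-decreasing $g$. Assumption (NT) holds whenever $g$ has a limit in $(0,\infty]$, and Assumption (G) holds whenever $g$ is Lipschitz.

\subsection{The Hydrodynamic Equation}
Let $\gamma$ be a finite, non-negative measure on $[0,1]$ and let $\tilde\kappa:=\kappa\one_{\{1\}}(\theta)$. For $\theta<1$, set $\varphi_l:=\min\{\alpha/\lambda,\varphi^*\}$ and $\varphi_r:=\min\{\beta/\delta,\varphi^*\}$. The hydrodynamic equation is
\begin{equation}\label{eq:pde}
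\begin{cases}
\partial_t\rho_t=\Delta\varphi_t,\quad\varphi_t=\Phi(\rho_t),\quad\rho_0=\gamma,\\
\partial_u\varphi_t(0)=\tilde\kappa(\lambda\varphi_t(0)-\alpha),\quad\partial_u\varphi_t(1)=\tilde\kappa(\beta-\delta\varphi_t(1))&\text{if }\theta\ge1,\\
\varphi_t(0)=\varphi_l,\quad\varphi_t(1)=\varphi_r&\text{if }\theta<1.
\end{cases}
\end{equation}
We call the endpoint $0$ \textit{saturated} if $\theta<1$ and $\alpha/\lambda\ge\varphi^*$, and the endpoint $1$ saturated if $\theta<1$ and $\beta/\delta\ge\varphi^*$. Let $J$ be the interval $[0,1]$ with its saturated endpoints removed. For a measure $\rho$, we write $\rho=\rho^{\ac}\de u+\rho^{\sing}$ for its Lebesgue decomposition and $\langle\rho,G\rangle$ for the integral of $G$.

\begin{definition}\label{def:weak}
Let $\{\rho_t,t\ge0\}$ be non-negative Radon measures, on $[0,1]$ if $\theta\ge1$ and on $(0,1)$ if $\theta<1$. We call $\rho$ a weak solution of \eqref{eq:pde} if there is $\varphi\in L^1_{\loc}([0,\infty)\times[0,1])$ such that:
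\begin{enumerate}[i)]
\item $\partial_u\varphi\in L^2_{\loc}((0,\infty)\times J)$, and $U_t(u):=\int_0^t\varphi_s(u)\de s$ has a continuous version on $[0,\infty)\times[0,1]$;
\item for almost every $t$, the continuous version of $\varphi_t$ on $J$ equals $\Phi(\rho_t^{\ac})$ almost everywhere, and $\rho_t^{\sing}$ is concentrated on $\{\varphi_t=\varphi^*\}$;
\item for every $t\ge0$, the identity
\begin{equation}\label{eq:weak}
\begin{split}
\langle\rho_t,G\rangle-\langle\gamma,G\rangle={}&\int_0^1U_t\,\Delta G\de u+U_t(0)G'(0)-U_t(1)G'(1)\\
&+\tilde\kappa(\alpha t-\lambda U_t(0))G(0)+\tilde\kappa(\beta t-\delta U_t(1))G(1)
\end{split}
\end{equation}
holds for all $G\in C^2([0,1])$ if $\theta\ge1$. If $\theta<1$, it holds for all $G\in C^2_c((0,1))$, and in addition $U_t(0)=\varphi_lt$ and $U_t(1)=\varphi_rt$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lemma:unique}
On any time interval $[0,T]$, equation \eqref{eq:pde} has at most one weak solution, and its function $U$ is also unique.
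\end{lemma}

The lemma is proved in Appendix \ref{app:pde}. Existence will follow from the particle system.

\begin{remark}
The weak solutions of \cite{agnr25} and \cite{agnr26} are functions with $\Phi(\rho)\in L^2([0,T],\mathcal H^1)$, and they satisfy Definition \ref{def:weak}. By Lemma \ref{lemma:unique}, they coincide with ours. If $\varphi^*=\infty$, item ii) says that $\rho_t$ has no singular part for almost every $t$. If $\varphi^*<\infty$ and $\theta\ge1$, the solution is allowed an atom at the boundary. In that case \eqref{eq:weak} expresses the dynamic condition
\[
\partial_t\rho_t(\{0\})=\partial_u\varphi_t(0)-\tilde\kappa(\lambda\varphi_t(0)-\alpha),
\]
and $\varphi_t(0)=\varphi^*$ while the atom is present.
\end{remark}

\subsection{The Hydrodynamic Limit}
Let $\pi^N_t:=\frac1N\sum_{x\in I_N}\eta_t(x)\delta_{x/N}$ be the empirical measure. We say that $\{\mu^N\}_N$ is \textit{associated} to $\gamma$ if $\langle\pi_0^N,G\rangle\to\langle\gamma,G\rangle$ in $\mu^N$-probability for every $G\in C([0,1])$.

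\begin{theorem}\label{thm:main}
Let $\theta\in\mathbb R$, assume \textnormal{(NT)} and \textnormal{(G)}, and let $\{\mu^N\}_N$ be associated to a finite measure $\gamma$. Then \eqref{eq:pde} has a unique weak solution $\rho$. For all $0<t_0<T$, all $\eps>0$ and every continuous function $G$ with compact support in $J$,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\prob_{\mu^N}\Big\{\sup_{t_0\le t\le T}\big|\langle\pi^N_t,G\rangle-\langle\rho_t,G\rangle\big|>\eps\Big\}=0.
\end{equation}
One can take $t_0=0$ if $\theta\ge1$ or if $G\in C_c((0,1))$. If $\theta<1$ and $\alpha/\lambda>\varphi^*$, then $\pi^N_t([0,u])\to\infty$ in probability for all $t,u>0$, and the analogous statement holds at the right endpoint.
\end{theorem}

When no endpoint is saturated, \eqref{eq:main} thus holds for all $G\in C([0,1])$. The last assertion explains the restriction on $G$ at a supercritical reservoir.

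\subsection{The Role of Assumption (NT)}
The next two results are proved in Appendix \ref{app:aux}. We denote relative entropy by $H(\cdot|\cdot)$.

\begin{theorem}\label{thm:entropy}
If $\varphi^*=\infty$, $\lambda,\delta>0$ and $H(\mu^N|\bar\nu_N)\lesssim N$, then Theorem \ref{thm:main} holds without Assumption \textnormal{(NT)}.
\end{theorem}

\begin{proposition}\label{prop:sharp}
In each of the following cases there are reservoirs with $\alpha/\lambda=\beta/\delta<\varphi^*$, and measures $\mu^N$ associated to some $\gamma$, such that no weak solution satisfies \eqref{eq:main}.
\begin{enumerate}[i)]
\item We have $\theta<1$, and $g$ is any rate with $|g(k+1)-g(k)|=o(1/\log k)$ for which \textnormal{(NT)} fails.
\item The exponent $\theta$ is arbitrary, and $g$ is a certain rate with values in $\{\frac14,1\}$ on the positive integers. Here $\gamma$ is a bounded function and $H(\mu^N|\bar\nu_N)\lesssim N$.
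\end{enumerate}
\end{proposition}

Hence, among rates with increments $o(1/\log k)$, the conclusion of Theorem \ref{thm:main} holds for all parameters and initial measures if and only if (NT) holds. Item ii) shows that Theorem \ref{thm:entropy} does not extend to $\varphi^*<\infty$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
We write $\prob$ for $\prob_{\mu^N}$, $\E$ for its expectation and $\kappa_N:=\kappa N^{1-\theta}$. Constants $C$ do not depend on $N$. After conditioning on an event whose probability tends to one, we may assume that $\pi_0^N([0,1])\le L_0:=\gamma([0,1])+1$. The reflection $x\mapsto N-x$ exchanges the two reservoirs, so we often treat only the left one.

\subsection{Dynkin's Martingales}
For $0\le x\le N-1$, define the \textit{height} $\zeta_t(x)$ as follows. Initially $\zeta_0(x):=\frac1N\sum_{1\le y\le x}\eta_0(y)$. Afterwards $\zeta_t(x)$ decreases by $1/N$ when a particle crosses the bond $\{x,x+1\}$ to the right, and increases by $1/N$ when one crosses it to the left. The sites $0$ and $N$ stand for the reservoirs. Then
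\[
\zeta_t(x)-\zeta_t(x-1)=\eta_t(x)/N\ge0.
\]
Let $\G$ be the generator of $\zeta$, and abbreviate $g_x:=g(\eta(x))$. For any function $f$, the process $f(\zeta_t)-f(\zeta_0)-\int_0^t\G f(\zeta_s)\de s$ is a local martingale, which we call the Dynkin martingale of $f$. It is localised by the successive jump times $\sigma_n$.

With $A_t(x):=\int_0^tg(\eta_s(x))\de s$, we obtain
\begin{equation}\label{eq:height}
\zeta_t(x)-\zeta_0(x)=M_t(x)+
\begin{cases}
\kappa_N(\lambda A_t(1)-\alpha t),&x=0,\\
N(A_t(x+1)-A_t(x)),&1\le x\le N-2,\\
\kappa_N(\beta t-\delta A_t(N-1)),&x=N-1.
\end{cases}
\end{equation}
The local martingales $M(x)$ are orthogonal. Their predictable quadratic variations are $\frac{\kappa_N}N(\lambda A_t(1)+\alpha t)$, $A_t(x)+A_t(x+1)$ and $\frac{\kappa_N}N(\delta A_t(N-1)+\beta t)$, respectively.

For $u\in[0,1]$, set
\[
h^N_t(u):=\zeta_t\big(\lfloor uN\rfloor\wedge(N-1)\big),\qquad P^N_t(u):=A_t(1)+\int_{1/N}^uh_t^N(v)\de v.
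\]
Then $h^N_t(u)=\zeta_t(0)+\pi^N_t([0,u])$, so $P^N_t$ is convex. Summing \eqref{eq:height} gives, for $x\in I_N$,
\begin{equation}\label{eq:potential}
P^N_t(x/N)=P^N_0(x/N)+A_t(x)+\bar M_t(x),\qquad\bar M_t(x):=\frac1N\sum_{y=1}^{x-1}M_t(y).
\end{equation}
We have $\langle\bar M(x)\rangle_t\le2N^{-2}\sum_yA_t(y)$. If $\frac1N\sum_yA_T(y)$ is tight, we may stop when this average exceeds a large constant and apply Doob's inequality. It follows that, for every sequence $x_N\in I_N$,
\begin{equation}\label{eq:Mbar}
\sup_{t\le T}|\bar M_t(x_N)|\to0\quad\text{and}\quad\frac1N\sum_{x\in I_N}\sup_{t\le T}|\bar M_t(x)|\to0\quad\text{in probability.}
\end{equation}

We fix a sequence of \textit{cutoffs} $w=\omega^2$, with $\omega\in C^1([0,1])$ compactly supported in $J$, such that each compact subset of $J$ lies in $\{w=1\}$ for one of them. If $J=[0,1]$, we take $w\equiv1$. Write $w_x:=w(x/N)$ and
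\[
\mathscr H_w:=\frac1{2N}\sum_{x=1}^{N-2}w_x\zeta(x)^2 .
\]
Jumps from $x$ to $x-1$ inside $I_N$ contribute $w_{x-1}g_x(\zeta(x-1)+\frac1{2N})$ to $\G\mathscr H_w$. Jumps from $x$ to $x+1$ contribute $-w_xg_x(\zeta(x)-\frac1{2N})$. Therefore
\begin{equation}\label{eq:energy}
\begin{split}
\G\mathscr H_w={}&-\frac1N\sum_{x\in I_N}w_xg_x(\eta(x)-1)-\sum_{x\in I_N}(w_x-w_{x-1})g_x\Big(\zeta(x-1)+\frac1{2N}\Big)\\
&-w_0g_1\Big(\zeta(0)+\frac1{2N}\Big)+w_{N-1}g_{N-1}\Big(\zeta(N-1)-\frac1{2N}\Big).
\end{split}
\end{equation}
Similarly, if $\lambda>0$,
\begin{equation}\label{eq:bdry_square}
\G\,\frac{\zeta(0)^2}{2\kappa_N\lambda}=\Big(g_1-\frac\alpha\lambda\Big)\zeta(0)+\frac1{2N}\Big(g_1+\frac\alpha\lambda\Big).
\end{equation}

\subsection{Tightness}\label{sec:tight}
\begin{proposition}\label{prop:tight}
Let $T>0$, let $K\subset J$ be compact and let $x_N\in I_N$. The following four sequences of random variables are tight:
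\[
A_T(x_N),\qquad\frac1N\sum_{x\in I_N}A_T(x),\qquad\sup_{t\le T,\ u\in K}|h^N_t(u)|,\qquad\int_0^T\frac1N\sum_{x/N\in K}\eta_t(x)g(\eta_t(x))\de t.
\]
\end{proposition}

\begin{proof}
\textbf{The Jump Rates for $\boldsymbol{\theta<1}$.} Let $\sigma:=T\wedge\sigma_n$, $a(x):=\E[A_\sigma(x)]$ and $d(x):=\E[\zeta_\sigma(x)-\zeta_0(x)]$. Since $\zeta_\sigma$ is non-decreasing in $x$, we have $d(y)\le d(z)+L_0$ for $y\le z$. Fix $x\in I_N$. If $d(y)\le L_0$ for all $y<x$, then \eqref{eq:height} gives
\[
a(x)\le\frac{\alpha T}\lambda+\frac{L_0}{\kappa_N\lambda}+L_0 .
\]
Otherwise $d(z)\ge0$ for all $z\ge x$, and \eqref{eq:height} gives $a(x)\le a(N-1)\le\beta T/\delta$. Letting $n\to\infty$, we obtain $\max_x\E[A_T(x)]\le C$.

\medskip
\textbf{The Height.} Suppose that $\theta\ge1$. Both $-\zeta_t(0)$ and $\zeta_t(N-1)-L_0$ are at most $1/N$ times the number of particles injected by time $T$. This number has mean $N\kappa_N(\alpha+\beta)T\le CN$, and the claim follows by monotonicity in $x$.

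Suppose that $\theta<1$. By \eqref{eq:potential}, \eqref{eq:Mbar} and the first step, $\sup_{t\le T}|P^N_t(x_N/N)|$ is tight for every sequence $x_N$. The derivative $h^N_t$ of the convex function $P^N_t$ is bounded by the slopes of chords on either side, which proves the claim for $K\subset(0,1)$. If $0\in J$, we apply Lemma \ref{lemma:layer} below with $\eps=1/2$, $b\equiv-L$ and $a=L$, for $L$ large. It shows that $\inf_{t\le T}\zeta_t(0)$ is tight, which extends the claim up to $u=0$.

\medskip
\textbf{The Remaining Bounds.} Take a cutoff $w$ equal to one on $K$, and a compact neighbourhood $K'$ of its support in $J$. Given $L\ge L_0$, let $\sigma$ now be the minimum of $T$, $\sigma_n$ and the first time at which $\sup_{K'}|h^N_t|>L$. Let $a(x):=\E[A_\sigma(x)]$. By \eqref{eq:energy},
\begin{equation}\label{eq:apriori}
\E\Big[\int_0^\sigma\frac1N\sum_xw_x\,g(\eta_t(x))(\eta_t(x)-1)\de t\Big]\le C\big(1+\max_xa(x)\big),
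\end{equation}
where $C$ depends on $L$. For $\theta<1$ we already know that $\max_xa(x)\le C$. For $\theta\ge1$ we have $w\equiv1$, and \eqref{eq:height} gives $|a(x+1)-a(x)|\le C/N$. Hence $\max_xa(x)\le C+\frac2N\sum_xa(x)$. Since $g(k)\le\eps(k-1)g(k)+C_\eps$ for every $\eps>0$, inequality \eqref{eq:apriori} again yields $\max_xa(x)\le C$. We conclude by letting $n\to\infty$ and using the bound on the height to choose $L$.
\end{proof}

We next list the error terms. Let $\mathcal L$ be the formal generator of the symmetric nearest-neighbour zero-range dynamics on $\N^{\mathbb Z}$, and let $\tau_x$ denote translations. Configurations are extended by zero outside $I_N$. For a non-degenerate closed rectangle $Q\subset[0,\infty)\times(0,1)$ with rational vertices, let $\mu^N_Q$ be the law of $\tau_x\eta_t$ when the trajectory is fixed and $(t,x/N)$ is uniformly distributed in $Q$. For $L\ge1$, let $F_L$ be the $C^1$ convex function with $F_L(y)=y$ on $[-L,\infty)$ and $F_L''=L^{-1}\one_{(-2L,-L)}$.

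The following quantities, and their counterparts at the right boundary, tend to zero in probability, uniformly on bounded time intervals:
\begin{enumerate}[(E1)]
\item $\langle\pi_0^N-\gamma,G\rangle$, for $G$ in a countable dense subset of $C([0,1])$;
\item the terms in \eqref{eq:Mbar} with $x_N\in\{\lfloor N/2\rfloor+1,N-1\}$, and $M_t(0)/(1+\kappa_N)$;
\item the Dynkin martingale of $\mathscr H_w$, for each cutoff $w$;
\item for $\theta<1$, the Dynkin martingale of $\zeta(0)^2/\kappa_N$ if $0\in J$, and that of the function $\mathscr I_{F_L,\lfloor N/2\rfloor}$ in \eqref{eq:I} for each integer $L\ge1$;
\item $E_{\mu^N_Q}[\mathcal Lf]$, for each $Q$ and each indicator $f$ of a cylinder $\{\eta|_\Lambda=\xi\}$, with $\Lambda$ finite.
\end{enumerate}
Indeed, by Proposition \ref{prop:tight}, the martingales in (E2)--(E4) have predictable quadratic variations of order at most $1/N$ in probability. For (E5), apply Dynkin's formula to $N^{-3}\sum_xf(\tau_x\eta)$, summed over the sites of $Q$. This function is $O(N^{-2})$, and its martingale has quadratic variation $O(N^{-3})$ in probability.

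Consider a deterministic sequence of trajectories, indexed by an infinite set of values of $N$. We call it \textit{regular} if two conditions hold along it. First, the variables of Proposition \ref{prop:tight} are bounded, for all integers $T$, for $x_N\in\{1,N-1\}$ and for $K$ in a sequence exhausting $J$. Second, the quantities (E1)--(E5) tend to zero. The next lemma reduces the theorem to the study of such sequences.

\begin{lemma}\label{lemma:select}
If $B_N$ are events with $\limsup_N\prob(B_N)>0$, there is a regular sequence whose $N$-th trajectory belongs to $B_N$.
\end{lemma}

\begin{proof}
Enumerate the tight variables as $X^N_i$ and the absolute errors as $Y_i^N$, for $i\ge1$. Let $p:=\limsup_N\prob(B_N)$, and choose $L_i$ with $\limsup_N\prob\{X^N_i>L_i\}\le2^{-i-1}p$. For each $n$, the event $B_N\cap\bigcap_{i\le n}\{X_i^N\le L_i,\ Y^N_i\le1/n\}$ has positive probability for arbitrarily large $N$. Pick such values $N_1<N_2<\cdots$, and a trajectory in each of these events.
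\end{proof}

\subsection{Characterisation of Limit Points}\label{sec:char}
Let $P_0(u):=\int_0^u\gamma([0,v])\de v$.

\begin{proposition}\label{prop:limit}
Every regular sequence has a subsequence along which $P^N\to P_0+U$ locally uniformly on $[0,\infty)\times J$, where $U$ is the function associated with a weak solution $\rho$. Along it, $\langle\pi_t^N,G\rangle\to\langle\rho_t,G\rangle$ locally uniformly in $t\ge0$, for $G\in C([0,1])$ if $\theta\ge1$ and for $G\in C_c((0,1))$ if $\theta<1$.
\end{proposition}

The proof occupies the rest of this subsection.

\subsubsection{Convergence and the Weak Formulation}
Set $g^N_t(u):=g(\eta_t(\lceil uN\rceil))$, and consider the non-negative measures
\[
\m^N:=\frac1N\sum_{x\in I_N}g(\eta_t(x))(\eta_t(x)-1)\,\delta_{x/N}(\mathrm du)\de t.
\]
If $g(k)>L$, then $k\ge k_L$, where $k_L\to\infty$ as $L\to\infty$. The last bound in Proposition \ref{prop:tight} therefore makes $g^N$ locally uniformly integrable. Along a subsequence, $g^N\to\varphi$ weakly in $L^1_{\loc}([0,\infty)\times J)$ and $\m^N\to\m$ vaguely on $[0,\infty)\times J$. We may also assume that $\zeta_\cdot(0)\to h^-$ weakly-$*$ in $L^\infty_{\loc}$ if $0\in J$, and that $\zeta_\cdot(N-1)\to h^+$ in the same sense if $1\in J$.

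By \eqref{eq:potential}, (E1) and (E2), the integral of $P^N_t$ over any compact subinterval of $J$ converges to that of $P_0+\int_0^t\varphi_s\de s$, locally uniformly in $t$. The functions $P^N_t$ are locally equi-Lipschitz in $u$. Hence $P^N\to P:=P_0+U$ locally uniformly on $[0,\infty)\times J$, where $U$ is a continuous version of $\int_0^t\varphi_s\de s$.

Let $h_t:=\partial_uP_t$, and let $\rho_t:=\partial_u^2P_t$ on $(0,1)$. By convexity, $h^N_t\to h_t$ almost everywhere for each $t$. The function $h$ is locally bounded on $[0,\infty)\times J$, and $t\mapsto h_t$ is continuous in $L^2_{\loc}(J)$. Moreover, by \eqref{eq:potential}, $A_t(1)\to U_t(0)$ if $0\in J$, and $A_t(N-1)\to U_t(1)$ if $1\in J$, locally uniformly in $t$.

If $\theta\ge1$, then \eqref{eq:height} shows that the boundary heights converge locally uniformly, with
\begin{equation}\label{eq:hpm}
h^-_t=\tilde\kappa(\lambda U_t(0)-\alpha t),\qquad h^+_t=\gamma([0,1])+\tilde\kappa(\beta t-\delta U_t(1)).
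\end{equation}
If $\theta<1$, dividing \eqref{eq:height} by $\kappa_N$ gives instead
\begin{equation}\label{eq:dirichlet}
U_t(0)=\alpha t/\lambda\ \text{ if }0\in J,\qquad U_t(1)=\beta t/\delta\ \text{ if }1\in J.
\end{equation}
We extend $\rho_t$ to $J$ by giving it the atoms $h_t(0+)-h_t^-$ and $h^+_t-h_t(1-)$, which are non-negative. For $\theta<1$ these atoms are defined only for almost every $t$, and they are discarded at the end of the proof. For Lipschitz functions $G$ with compact support in $J$,
\begin{equation}\label{eq:parts}
\langle\rho_t,G\rangle=G(1)h^+_t-G(0)h^-_t-\int_0^1G'h_t\de u,
\end{equation}
where the term at a saturated endpoint is absent. The same identity holds for $\pi^N_t$, with $\zeta_t(N-1)$, $\zeta_t(0)$ and $h^N_t$. It follows that $\pi^N_t\de t\to\rho_t\de t$ vaguely on $[0,\infty)\times J$. One more integration by parts gives the convergence of $\langle\pi^N_t,G\rangle$ claimed in the proposition for $G$ of class $C^2$, and the bound on the height extends it to continuous $G$. Finally, \eqref{eq:hpm} and \eqref{eq:parts} give \eqref{eq:weak}.

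\subsubsection{Identification of the Flux}
The following lemma takes the place of the one-block and two-block estimates. It is proved in Section \ref{sec:repl}.

\begin{lemma}[Replacement Inequality]\label{lemma:repl}
As measures on $[0,\infty)\times J$, with the convention $\infty\cdot0=0$,
\[
\m\ge\big\{\Psi(\rho_t^{\ac})+\Psi^*(\varphi_t)\big\}\de u\de t+\varphi^*\rho_t^{\sing}(\mathrm du)\de t.
\]
In particular, $\varphi\le\varphi^*$ almost everywhere.
\end{lemma}

We can also compute $\m$ from \eqref{eq:energy}. For every cutoff $w$ and all $0\le s<t$, we claim that
\begin{equation}\label{eq:identity}
\begin{split}
\int_{[s,t]\times J}w\de\m={}&\frac12\int_0^1w(h_s^2-h_t^2)\de u-\int_s^t\!\!\int_0^1w'\varphi_rh_r\de u\de r\\
&-w(0)\int_s^th_r^-\de U_r(0)+w(1)\int_s^th_r^+\de U_r(1).
\end{split}
\end{equation}
To see this, integrate \eqref{eq:energy} in time and use (E3). The second sum in \eqref{eq:energy} is $\int w'g^Nh^N\de u$, up to a negligible term. Its time integral converges, because $g^N$ converges weakly in $L^1$ and $h^N$ converges boundedly almost everywhere on the support of $w$.

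The left boundary term is $w(0)\int_s^t\zeta_r(0)\de A_r(1)$. If $\theta\ge1$, its integrand and its integrator converge uniformly to continuous functions. If $\theta<1$ and $0\in J$, then \eqref{eq:bdry_square}, (E4) and $\kappa_N\to\infty$ allow us to replace $\mathrm dA_r(1)$ by $\frac\alpha\lambda\de r=\mathrm dU_r(0)$, and we use the weak-$*$ convergence of $\zeta(0)$. Thus $\int_{[s,t]\times J}w\de\m^N$ converges to the right-hand side of \eqref{eq:identity}. The latter is continuous in $(s,t)$, which proves the claim.

In Appendix \ref{app:pde} we deduce the next result from Lemma \ref{lemma:repl} and \eqref{eq:identity}.

\begin{proposition}[Energy Estimate]\label{prop:energy}
We have $\partial_u\varphi\in L^2_{\loc}((0,\infty)\times J)$, and item ii) of Definition \ref{def:weak} holds.
\end{proposition}

\subsubsection{Saturated Endpoints}
Suppose that $0\notin J$, so that $\varphi^*\le\alpha/\lambda<\infty$. Since $0\le U_t\le\varphi^*t$, the convex function $P_t$ is bounded near $0$. Hence $U_t(0+)$ exists, is at most $\varphi^*t$, and satisfies
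\[
U_t(1/2)-U_t(0+)=\int_0^{1/2}(h_t-h_0)\de u .
\]
Fix $t$ and $\phi\in(0,\varphi^*)$, and let $m:=\lfloor N/2\rfloor$. Take an integer $L$ so large that $\zeta_s(m)\ge1-L$ for all $s\le t$ and all $N$ in our sequence. We apply Lemma \ref{lemma:convex} below to $F_L$. As $F_L$ is non-decreasing and $\phi<\alpha/\lambda$, it gives $\G\mathscr I_{F_L,m}\le g_{m+1}-\phi+\phi k_0/L$ up to time $t$, where $k_0$ depends only on $g$ and $\phi$.

Integrate this inequality over $[0,t]$ and let $N\to\infty$. By \eqref{eq:potential}, $A_t(m+1)\to U_t(1/2)$. Moreover, $F_L$ is bounded from below and $F_L(y)\ge y$. Thus (E4) and Fatou's lemma yield
\[
\int_0^{1/2}(h_t-h_0)\de u\le U_t(1/2)-\phi t+\frac{\phi k_0t}L,
\]
that is, $U_t(0+)\ge\phi t-\phi k_0t/L$. Letting $L\to\infty$ and then $\phi\uparrow\varphi^*$, we find that $U_t(0+)=\varphi^*t$. Since $0\le\varphi^*t-U_t(u)\le\varphi^*T-U_T(u)$ for $t\le T$, the function $U$ extends continuously to $u=0$. Together with \eqref{eq:dirichlet}, this completes items i) and iii) of Definition \ref{def:weak}, and Proposition \ref{prop:limit} is proved.

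\subsection{Replacement Inequality in the Bulk}\label{sec:repl}
We use the following description of stationary measures, proved in Appendix \ref{app:aux}. It is the only place where Assumption (G) is needed.

\begin{proposition}\label{prop:stationary}
Assume \textnormal{(G)}. Let $\mu$ be a translation-invariant probability measure on $\N^{\mathbb Z}$ with $E_\mu[\eta(0)(1+g(\eta(0)))]<\infty$. Suppose that $E_\mu[\mathcal Lf]=0$ for every indicator $f$ of a cylinder $\{\eta|_\Lambda=\xi\}$. Then $\mu$ is a mixture of the measures $\nu_\psi^{\otimes\mathbb Z}$.
\end{proposition}

\begin{proof}[Proof of Lemma \ref{lemma:repl}]
Fix $r\ge0$ and $\phi\in[0,\varphi^*)$, and set
\[
v(k):=g(k)(k-1-r)-\phi k+\Psi(r)+\Psi^*(\phi).
\]
By (NT), we have $v\ge-C$ for some $C\ge0$. If $\nu_\psi$ has finite mean $\varrho$, then \eqref{eq:moments} and \eqref{eq:fenchel} give
\[
E_{\nu_\psi}[v]=\big\{\Psi(r)+\Psi^*(\psi)-r\psi\big\}+\big\{\Psi(\varrho)+\Psi^*(\phi)-\varrho\phi\big\}\ge0.
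\]
Fix a rectangle $Q$. Along our regular sequence, the expectations of $\eta(y)$ and $\eta(y)g(\eta(y))$ under $\mu^N_Q$ are bounded, for each $y\in\mathbb Z$. Hence $\{\mu^N_Q\}_N$ is tight, and $g(\eta(y))$ is uniformly integrable. Every limit point is translation invariant and, by (E5), satisfies the hypotheses of Proposition \ref{prop:stationary}. By Fatou's lemma,
\begin{equation}\label{eq:block}
\liminf_NE_{\mu^N_Q}[v(\eta(0))]\ge0.
\end{equation}

The non-negative measures $\frac1N\sum_x(v(\eta_t(x))+C)\,\delta_{x/N}\de t$ converge vaguely on $[0,\infty)\times J$. By \eqref{eq:block}, their limit gives mass at least $C|Q|$ to each of the closed rectangles $Q$. It therefore dominates $C\de u\de t$. In other words,
\[
\m\ge\phi\,\rho_t(\mathrm du)\de t+\big\{r\varphi-\Psi(r)-\Psi^*(\phi)\big\}\de u\de t .
\]
To conclude, separate the absolutely continuous and singular parts, and take the supremum over rational $r$ and $\phi$ in each of them.
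\end{proof}

\subsection{Estimates at the Boundary}
In this subsection $\theta<1$. The two lemmas below do not rely on Sections \ref{sec:tight}--\ref{sec:repl}. Let $F$ be a convex function with locally Lipschitz derivative. For $1\le m\le N-2$, set
\begin{equation}\label{eq:I}
\mathscr I_{F,m}:=\frac{F(\zeta(0))}{\kappa_N\lambda}+\frac1N\sum_{x=1}^mF(\zeta(x)),\qquad D(y):=N\big[F(y+\tfrac1N)-F(y)\big].
\end{equation}

\begin{lemma}\label{lemma:convex}
Let $\phi\in(0,\varphi^*)$, and use \textnormal{(NT)} to choose $k_0\ge1$ with $g(k)\ge\phi$ for $k>k_0$. Let $S$ be the essential supremum of $F''$ on $[\zeta(0)-\frac1N,\infty)$. Then
\[
\G\mathscr I_{F,m}\le g_{m+1}D(\zeta(m))-\phi D\big(\zeta(m)-\tfrac1N\big)+\Big(\phi-\frac\alpha\lambda\Big)D\big(\zeta(0)-\tfrac1N\big)+\phi k_0\frac mNS.
\]
\end{lemma}

\begin{proof}
Collecting the jumps out of each site, we find
\[
\G\mathscr I_{F,m}=g_{m+1}D(\zeta(m))-\frac\alpha\lambda D\big(\zeta(0)-\tfrac1N\big)-\sum_{x=1}^mg_x\big[D\big(\zeta(x)-\tfrac1N\big)-D(\zeta(x-1))\big].
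\]
We claim that the $x$-th term of the sum is at least
\[
\phi\big[D\big(\zeta(x)-\tfrac1N\big)-D\big(\zeta(x-1)-\tfrac1N\big)\big]-\phi k_0S/N .
\]
The term is non-negative, because $D$ is non-decreasing and $g_x>0$ forces $\zeta(x)-\frac1N\ge\zeta(x-1)$. Moreover, $D$ is $S$-Lipschitz on $[\zeta(0)-\frac1N,\infty)$. If $\eta(x)\le k_0$, the claimed lower bound is therefore non-positive. If $\eta(x)>k_0$, we replace $g_x$ by $\phi$, and shifting the argument of the second $D$ costs at most $\phi S/N$. This proves the claim, and the lemma follows by summing over $x$.
\end{proof}

At a subcritical reservoir, a lower bound on the height at a macroscopic distance propagates all the way to the boundary.

\begin{lemma}\label{lemma:layer}
Suppose that $\alpha/\lambda<\varphi^*$. There are constants $c,C,p>0$ with the following property. Let $T,a>0$ and $\eps\in(0,\frac12]$. Let $b:[0,T]\to\mathbb R$ be continuous, with $b(0)\le0$ and $s\mapsto b(s)-cs/\eps$ non-increasing. Then
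\[
\limsup_{N\to\infty}\prob\Big\{\zeta_s(\lfloor\eps N\rfloor)\ge b(s)\text{ for all }s\le T,\ \ \zeta_s(0)<b(s)-a\text{ for some }s\le T\Big\}\le\frac{CT\eps}{a^p}.
\]
\end{lemma}

\begin{proof}
Fix $\phi\in(\alpha/\lambda,\varphi^*)$, set $c:=(\phi-\alpha/\lambda)/4$, and take an integer $p\ge3$ with $p>2-\theta$. Let $m_j:=\lfloor2^{-j}\eps N\rfloor$, and let $n$ be the index with $m_n=1$ and $m_{n+1}=0$. Put $a_n:=a/2$, and $a_j:=c_1a\,2^{-j/(2p)}$ for $0\le j<n$, where $c_1=c_1(p)$ is chosen so that $\sum_{j<n}a_j\le a/2$. Define $b_j:=b-\sum_{i<j}a_i$ and
\[
\sigma:=T\wedge\inf\big\{s\le T:\zeta_s(m_j)<b_j(s)\text{ for some }0\le j\le n+1\big\}.
\]
On the event in the statement, right-continuity gives
\begin{equation}\label{eq:violate}
\zeta_\sigma(m_{j+1})\le b_j(\sigma)-a_j\quad\text{for some }0\le j\le n.
\end{equation}

Let $\mathscr I_j(s)$ be the function \eqref{eq:I} at time $s$, with $m=m_j$ and $F(y)=((b_j(s)-y)^+)^p$. Then $\mathscr I_j(0)=0$. Write $z:=(b_j(s)-\zeta_s(0))^+$. For $s<\sigma$, the quantities in Lemma \ref{lemma:convex} satisfy
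\[
D(\zeta(m_j))=0,\quad-D\big(\zeta(m_j)-\tfrac1N\big)\le N^{1-p},\quad D\big(\zeta(0)-\tfrac1N\big)\le-pz^{p-1},\quad S\le p^2\big(z+\tfrac1N\big)^{p-2}.
\]
For large $N$, the derivative of $\mathscr I_j$ with respect to $b$ lies in $[0,2\eps pz^{p-1}]$. The motion of $b$ therefore contributes at most $2cpz^{p-1}$ to the drift. By Young's inequality, the total drift of $\mathscr I_j$ before $\sigma$ is at most
\[
-2cpz^{p-1}+C\frac{m_j}N\Big(z+\frac1N\Big)^{p-2}+CN^{1-p}\le C\Big(\frac{m_j}N\Big)^{p-1}.
\]
Hence $\E[\mathscr I_j(\sigma)]\le CT(m_j/N)^{p-1}$.

The inequality in \eqref{eq:violate} implies $\mathscr I_j(\sigma)\ge(\frac{m_{j+1}}N+\frac1{\kappa_N\lambda})a_j^p$. For $j<n$ we have $m_{j+1}\ge m_j/3$, so its probability is at most
\[
CT(m_j/N)^{p-2}a_j^{-p}\le CT\eps\,2^{-j/2}a^{-p}.
\]
For $j=n$, its probability is at most $CT\kappa_NN^{1-p}a^{-p}$, which tends to zero by the choice of $p$. Summing over $j$ ends the proof.
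\end{proof}

\subsection{Conclusion of the Proof}\label{sec:conclusion}
Regular sequences exist by Lemma \ref{lemma:select}, so Proposition \ref{prop:limit} provides a weak solution $\rho$. It is unique by Lemma \ref{lemma:unique}. The convergences in Proposition \ref{prop:limit} then hold in probability along the whole sequence. Otherwise, Lemma \ref{lemma:select} would produce a regular sequence with no subsequence converging to this solution. This proves \eqref{eq:main}, with $t_0=0$, when $\theta\ge1$ or $G\in C_c((0,1))$.

\medskip
\textbf{Subcritical Reservoirs.} Let $\theta<1$ and $0\in J$. Fix $a>0$, and define
\[
\bar h(s):=\frac1\eps\int_0^\eps h_s\de u,\qquad b(s):=\frac{cs}\eps-a+\min\Big\{0,\ \min_{r\le s}\Big(\bar h(r)-\frac{cr}\eps\Big)\Big\}.
\]
The function $b$ is admissible in Lemma \ref{lemma:layer}, and $b\le\bar h-a$. Let $\bar h^N$ be the corresponding average of $h^N$. It converges to $\bar h$ uniformly on $[0,T]$ in probability, and $\zeta_s(\lfloor\eps N\rfloor)\ge\bar h^N(s)$. So the first condition in the event of that lemma holds with probability tending to one.

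Since $\partial_th=\partial_u\varphi$, for $t_0/2\le r\le t\le T$ we have
\[
\bar h(t)-\bar h(r)\le\Big(\frac{t-r}\eps\,\mathcal D_\eps\Big)^{1/2}\le\frac{c(t-r)}\eps+\frac{\mathcal D_\eps}{4c},\qquad\mathcal D_\eps:=\int_{t_0/2}^T\int_0^\eps|\partial_u\varphi|^2 .
\]
Here $\mathcal D_\eps\to0$ as $\eps\to0$, by Proposition \ref{prop:energy}. Also, $h$ is bounded on $[0,T]\times(0,\frac12]$, whereas $c(t-r)/\eps\ge ct_0/(2\eps)$ if $r\le t_0/2$ and $t\ge t_0$. Hence $b\ge\bar h-2a$ on $[t_0,T]$ for small $\eps$.

By Lemma \ref{lemma:layer}, with probability at least $1-CT\eps a^{-p}-o(1)$, we have $\zeta_t(0)\ge\bar h^N(t)-4a$ for all $t\in[t_0,T]$. As $h^N_t$ is non-decreasing, on this event
\[
\pi^N_t([0,\eps/2])\le2\big(\bar h^N(t)-\zeta_t(0)\big)\le8a\qquad\text{for all }t\in[t_0,T].
\]
For small $\eps$, the convergence in the interior then gives $\rho_t((0,\eps/2))\le8a$ on $[t_0,T]$ as well. Letting $\eps\to0$ and then $a\to0$, we obtain \eqref{eq:main} for every continuous $G$ with compact support in $J$.

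\medskip
\textbf{Supercritical Reservoirs.} Let $\theta<1$ and $\alpha/\lambda>\varphi^*$. Suppose that $\pi^N_t([0,u])$ does not tend to infinity in probability, for some $t>0$ and $u\in(0,1)$. By Lemma \ref{lemma:select}, there is a regular sequence along which $\zeta_t(0)$ is bounded. Along it, $P^N_t$ is equi-Lipschitz on $[0,u]$, and $P^N_t(1/N)=A_t(1)\to\alpha t/\lambda$ by \eqref{eq:height}. Thus $U_t(0)=\alpha t/\lambda>\varphi^*t$, a contradiction. This completes the proof of Theorem \ref{thm:main}.\qed

\appendix
\section{Energy Estimate and Uniqueness of Weak Solutions}\label{app:pde}

\subsection{Energy Estimate}
We prove Proposition \ref{prop:energy}. Fix a cutoff $w$, write $\|f\|_w^2:=\int_0^1wf^2\de u$, and set
\[
\mathscr E(t):=\int_0^1w\Psi(\rho^{\ac}_t)\de u+\varphi^*\langle\rho_t^{\sing},w\rangle,\qquad\mathscr E^*(t):=\int_0^1w\Psi^*(\varphi_t)\de u.
\]
By Lemma \ref{lemma:repl}, these non-negative functions are locally integrable. For $s<t$, let $V:=U_t-U_s$ and
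\[
\mathscr R(s,t):=\int_{[s,t]\times J}w\de\m-\langle\rho_s,wV\rangle .
\]
The function $V/(t-s)$ takes values in $[0,\varphi^*]$. By \eqref{eq:fenchel} and Jensen's inequality, $\langle\rho_s,wV\rangle\le(t-s)\mathscr E(s)+\int_s^t\mathscr E^*(r)\de r$. With Lemma \ref{lemma:repl}, this gives, for almost every $s$,
\begin{equation}\label{eq:Rlower}
\mathscr R(s,t)\ge\int_s^t\{\mathscr E(r)-\mathscr E(s)\}\de r.
\end{equation}
On the other hand, $\partial_uV=h_t-h_s$. Subtracting \eqref{eq:parts}, with $G=wV$, from \eqref{eq:identity} yields
\begin{equation}\label{eq:Ridentity}
\frac12\|h_t-h_s\|_w^2+\mathscr R(s,t)=B(s,t)-\int_s^t\!\!\int_0^1w'\varphi_r(h_r-h_s)\de u\de r,
\end{equation}
where
\[
B(s,t):=-w(0)\int_s^t(h^-_r-h^-_s)\de U_r(0)+w(1)\int_s^t(h^+_r-h^+_s)\de U_r(1).
\]
The last term in \eqref{eq:Ridentity} is present only if an endpoint is saturated. In that case $\varphi\le\varphi^*<\infty$ and $|w'|\le C\sqrt w$, so the term is bounded by $C\int_s^t\|h_r-h_s\|_w\de r$. If $\theta\ge1$, then \eqref{eq:hpm} gives $B(s,t)\le\tilde\kappa(t-s)(\alpha V(0)+\beta V(1))$. If $\theta<1$, then \eqref{eq:dirichlet} gives $B(s,t)=\int_s^t\{f(r)-f(s)\}\de r$ for a locally bounded function $f$.

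\medskip
\textbf{Regularity.} Let $\chi\in C^1_c((0,\infty))$ be non-negative, and let $\ell\in(0,1]$. A change of variables shows that
\[
\Big|\int\chi(s)\int_s^{s+\ell}\{f(r)-f(s)\}\de r\de s\Big|\le C\ell^2
\]
for every locally integrable $f$, with $C$ depending on $f$ and $\chi$. Likewise, $\int\chi(s)(U_{s+\ell}-U_s)(i)\de s\le C\ell$ for $i\in\{0,1\}\cap J$. Put $t=s+\ell$ in \eqref{eq:Rlower} and \eqref{eq:Ridentity}, and integrate against $\chi$. The bounded function $\Theta(\ell):=\int\chi(s)\|h_{s+\ell}-h_s\|_w^2\de s$ then satisfies
\[
\Theta(\ell)\le C\ell^2+C\int_0^\ell\sqrt{\Theta(\ell')}\de\ell' .
\]
Taking suprema over $[0,\ell]$, we obtain $\Theta(\ell)\le C\ell^2$. Hence $\partial_u\varphi=\partial_th$ belongs to $L^2_{\loc}((0,\infty)\times J)$.

\medskip
\textbf{Item ii).} We now know that $r\mapsto\varphi_r$ is locally integrable on $(0,\infty)$, with values in the continuous functions on the support of $w$. For almost every $s$, we therefore have $(U_{s+\ell}-U_s)/\ell\to\varphi_s$ uniformly on that support as $\ell\to0$. The bounds above, the continuity of $r\mapsto h_r$ and Lebesgue's differentiation theorem show that the right-hand side of \eqref{eq:Ridentity} is at most $o(\ell)$, for almost every $s$. Thus $\mathscr R(s,s+\ell)\le o(\ell)$.

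Dividing by $\ell$ and using Lemma \ref{lemma:repl}, we obtain $\mathscr E(s)+\mathscr E^*(s)\le\langle\rho_s,w\varphi_s\rangle$, that is,
\[
\int_0^1w\big\{\Psi(\rho^{\ac}_s)+\Psi^*(\varphi_s)-\rho_s^{\ac}\varphi_s\big\}\de u+\int w\,(\varphi^*-\varphi_s)\de\rho^{\sing}_s\le0 .
\]
Both integrands are non-negative, so both vanish almost everywhere for the respective measures. Item ii) follows from \eqref{eq:fenchel}.\qed

\subsection{Uniqueness of Weak Solutions}
We prove Lemma \ref{lemma:unique}. Given two weak solutions, let $W:=U^1-U^2$, $\psi:=\varphi^1-\varphi^2$ and $\Gamma(t):=\max_{[0,1]}W_t$. The function $\Gamma$ is continuous, and $\Gamma(0)=0$. Suppose that $\Gamma(t_2)>0$ for some $t_2$. Then there is $t_1\in(0,t_2)$ such that $\Gamma\ge\Gamma(t_1)=\Gamma(t_2)/2$ on $[t_1,t_2]$.

For $t\in[t_1,t_2]$, the maximisers of $W_t$ lie in a fixed compact interval $K\subset J$. If $\theta<1$, we can take $K\subset(0,1)$, because $W$ is continuous and vanishes at the endpoints. By item i), $\psi\in L^1([t_1,t_2],C(K))$. Hence $\Gamma$ is absolutely continuous on $[t_1,t_2]$, and $\Gamma'(t)=\psi_t(u)$ for almost every $t$ and every maximiser $u$ of $W_t$. Since $\Gamma(t_2)>\Gamma(t_1)$, we can find a time $t$ at which item ii) holds for both solutions, and a maximiser $u$ with $\psi_t(u)>0$.

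In a neighbourhood of $u$ we have $\varphi^2_t<\varphi^1_t\le\varphi^*$. There $\rho^2_t$ has no singular part, and $\rho^{1,\ac}_t>\rho^{2,\ac}_t$ almost everywhere because $\Phi$ is non-decreasing. As $\Delta W_t=\rho^1_t-\rho^2_t$ in $(0,1)$, the function $W_t$ is strictly convex near $u$. So $u$ is not an interior point, and $\theta\ge1$. If $u=0$, then \eqref{eq:weak} gives
\[
\partial_uW_t(0+)=\tilde\kappa\lambda W_t(0)+\rho^1_t(\{0\})\ge0 .
\]
By strict convexity, $W_t$ is strictly increasing near $0$, which is impossible at a maximiser. The case $u=1$ is symmetric. Thus $U^1\le U^2$. Exchanging the two solutions gives $U^1=U^2$, and \eqref{eq:weak} gives $\rho^1=\rho^2$.\qed

\section{Auxiliary Results}\label{app:aux}

\subsection{Stationary Measures in Infinite Volume}
We prove Proposition \ref{prop:stationary}. By dominated convergence, $E_\mu[\mathcal La]=0$ for every bounded local function $a$. Define the finite measures
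\[
\mu^x(B):=E_\mu\big[g(\eta(x))\one_B(\eta-e_x)\big],\qquad x\in\mathbb Z,
\]
each of mass $\bar g:=E_\mu[g(\eta(0))]$. We first show that they are all equal.

Let $\Lambda:=\{1,\ldots,n\}$. Let $\mu_n$ and $q_x$ be the marginals on $\Lambda$ of $\mu$ and $\mu^x$, and let $f(\xi):=\mu_n(\xi)\prod_{y\in\Lambda}g(\xi(y))!$. Then
\begin{equation}\label{eq:flow}
q_x(\xi)=\frac{f(\xi+e_x)}{\prod_{y\in\Lambda}g(\xi(y))!}\quad\text{for }x\in\Lambda,\qquad q_x=\mu_nY_x\quad\text{for }x\in\{0,n+1\},
\end{equation}
where $Y_x:=E_\mu[g(\eta(x))\,|\,\eta|_\Lambda]$. For $L\ge1$, let $a$ be the truncation of $\log f$ to $[-L,L]$. With the convention $e_0=e_{n+1}=0$, stationarity reads
\[
\sum_{x=0}^n\sum_\xi\mathscr D_x(\xi)=0,\qquad\mathscr D_x(\xi):=\big(q_x(\xi)-q_{x+1}(\xi)\big)\big(a(\xi+e_x)-a(\xi+e_{x+1})\big).
\]
By \eqref{eq:flow}, $\mathscr D_x\ge0$ for $1\le x<n$.

\medskip
\textbf{The Boundary Terms.} Note that $f(\xi+e_1)/f(\xi)=q_1(\xi)/\mu_n(\xi)$. If $q_1\le\mu_n$, then $-\mathscr D_0\le q_1\log(\mu_n/q_1)\le\mu_n$. If $q_1>\mu_n$, then $-\mathscr D_0$ is positive only when $q_0>q_1$, and in that case it is at most $q_0(\log Y_0\wedge2L)$. The term $\mathscr D_n$ is treated in the same way, so
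\begin{equation}\label{eq:production}
\sum_{x=1}^{n-1}\sum_\xi\mathscr D_x(\xi)\le B_n(L):=2+\sum_{x\in\{0,n+1\}}E_\mu\big[Y_x(\log^+Y_x\wedge2L)\big].
\end{equation}

\textbf{The Bulk Terms.} Fix $\eps\in(0,1)$ and $1\le x<n$. Suppose that $q_x(\xi)>q_{x+1}(\xi)$, the other case being symmetric. If $\log(q_x/q_{x+1})\le\eps$, then $q_x-q_{x+1}\le\eps q_x$. Otherwise, either $q_x-q_{x+1}\le\mathscr D_x/\eps$ or $|\log f(\xi+e_x)|>L-1$.

Let $\Delta_k$ be the $\ell^1$ distance between the marginals of $\mu^0$ and $\mu^1$ on $\{-k,\ldots,k\}$, where $k\ge1$. By translation invariance, $\sum_\xi|q_x-q_{x+1}|\ge\Delta_k$ for $k<x\le n-k$. Summing over $x$ and using \eqref{eq:production}, we get
\begin{equation}\label{eq:hs}
\frac{n-2k}n\Delta_k\le2\eps\bar g+\frac{B_n(L)}{\eps n}+\frac2n\sum_{x\in\Lambda}E_\mu\Big[g(\eta(x))\one\big\{|\log f(\eta|_\Lambda)|>L-1\big\}\Big].
\end{equation}

Suppose that $g(k)\le e^{Ck}$. Then $g(\eta(0))\log^+g(\eta(0))$ is integrable, and $B_n(L)$ is bounded uniformly in $n$ and $L$ by Jensen's inequality. Letting $L\to\infty$, then $n\to\infty$ and then $\eps\to0$ gives $\Delta_k=0$.

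Suppose instead that $g$ is non-decreasing. Then $|\log g(k)!|\le k(|\log g(1)|+g(k))$. The entropy of $\eta(0)$ is finite, because its mean is finite. It follows that $E_\mu|\log f(\eta|_\Lambda)|\le Cn$. Take $L=L'n$. The variables $Y_x$ are uniformly integrable as $n$ varies, so $B_n(L'n)=o(n)$. By Markov's inequality and the integrability of $g(\eta(0))$, the last term of \eqref{eq:hs} tends to zero as $L'\to\infty$, uniformly in $n$. Again $\Delta_k=0$.

\medskip
\textbf{Conclusion.} All the measures $\mu^x$ coincide. By \eqref{eq:flow}, $f$ depends only on the number of particles, so $\mu$ is exchangeable. By de Finetti's theorem, the occupation variables are independent with law $p$, conditionally on their random limiting empirical law $p$. Removing one particle does not change $p$. Testing $\mu^0=\mu^1$ on the events $\{p\in B,\ \eta(0)=k\}$, we obtain
\[
g(k+1)p(k+1)=\psi\,p(k)\quad\text{almost surely},\qquad\psi:=\sum_jg(j)p(j).
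\]
Hence $p=\nu_\psi$.\qed

\subsection{Initial Measures with an Entropy Bound}
We prove Theorem \ref{thm:entropy}. Let $S_k(\eta):=\frac1N\sum_x\eta(x)\one\{\eta(x)>k\}$. We claim that, for all $T,\eps>0$,
\begin{equation}\label{eq:ui}
\lim_{k\to\infty}\limsup_{N\to\infty}\prob_{\mu^N}\Big\{\sup_{t\le T}S_k(\eta_t)>\eps\Big\}=0.
\end{equation}
Fix $L>0$. Since $Z$ is entire and $\bar\varphi_N$ is bounded, for large $k$ we have $E_{\bar\nu_N}[e^{LNS_k}]\le2^N$. Thus $\bar\nu_N\{S_k>\eps/2\}\le2^Ne^{-L\eps N/2}$.

Under $\prob_{\bar\nu_N}$, the probability of the event in \eqref{eq:ui} is at most $\bar\nu_N\{S_k>\eps\}$ plus the expected number of jumps ending in $\{S_k>\eps\}$ by time $T$. Adding or moving a particle increases $S_k$ by at most $(k+1)/N$, and $E_{\bar\nu_N}[g(\eta(x))f(\eta)]=\bar\varphi_N(x)E_{\bar\nu_N}[f(\eta+e_x)]$. For large $N$, this probability is therefore at most $CN^{3+|\theta|}2^Ne^{-L\eps N/2}$. The entropy inequality \cite[Proposition A1.8.2]{kl99} states that
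\[
\prob_{\mu^N}(B)\le\frac{\log2+H(\mu^N|\bar\nu_N)}{\log(1+1/\prob_{\bar\nu_N}(B))}
\]
for every event $B$. Letting $L\to\infty$ proves \eqref{eq:ui}.

In the proof of Theorem \ref{thm:main}, Assumption (NT) is used only in Lemmas \ref{lemma:convex} and \ref{lemma:layer} and to bound $v$ from below. No endpoint is saturated here. So the two lemmas serve only to bound the height up to the boundary, and to exclude a boundary layer in Section \ref{sec:conclusion}. Both facts now follow from \eqref{eq:ui}, since $\pi^N_t([0,u])\le ku+S_k(\eta_t)$.

For the remaining point, let $X^N_{i,T}$ be the least $k$ with $\sup_{t\le T}S_k(\eta_t)\le1/i$, for positive integers $i$ and $T$. These variables are tight by \eqref{eq:ui}, and we require them to be bounded along regular sequences. In the proof of Lemma \ref{lemma:repl}, we replace $v(j)$ by the larger function $v(j)+\phi j\one\{j>k\}$, which is bounded from below. The resulting inequality between measures contains an additional term, whose mass on $[0,T]\times[0,1]$ is at most $\phi T\limsup_N\sup_{t\le T}S_k(\eta_t)$. This vanishes as $k\to\infty$, and the rest of the proof is unchanged.\qed

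\subsection{Counterexamples}
We prove Proposition \ref{prop:sharp}. In both cases we take $\lambda=\delta=1$ and $\alpha=\beta=\phi<\varphi^*$, so that $\bar\nu_N=\nu_\phi^{\otimes I_N}$. Under $\prob_{\bar\nu_N}$, the expected number of transitions from $j+1$ to $j$ particles at a given interior site, up to time $T$, equals
\begin{equation}\label{eq:crossings}
2N^2Tg(j+1)\nu_\phi(j+1)=2N^2T\phi\,\nu_\phi(j).
\end{equation}

\textbf{Item i).} Choose $\liminf_kg(k)<\phi'<\phi<\varphi^*$ and $L$ with $L\log(\phi/\phi')\ge3$, and let $j:=N-\lceil L\log N\rceil$. By the assumption on the increments, there are infinitely many $N$ for which $g\le\phi'$ on $(j,N]$. For these $N$, we have $\nu_\phi(j)/\nu_\phi(N)\le N^{-3}$.

Let $\mu^N$ be $\bar\nu_N$ conditioned on $\eta(\lfloor N/2\rfloor)=N$. This sequence is associated to $\gamma=R(\phi)\de u+\delta_{1/2}$. By \eqref{eq:crossings}, along our subsequence the pile falls to height $j$ before time $T$ with probability at most $2T\phi/N$. A weak solution satisfying \eqref{eq:main} would thus have $\rho_t(\{1/2\})\ge1$ for all $t$. By item ii) of Definition \ref{def:weak}, this forces $\varphi^*<\infty$ and $U_t(1/2)=\varphi^*t$. But $\Delta U_t\ge-\gamma$ and $U_t(0)=U_t(1)=\phi t$, so $U_t(1/2)\le\phi t+\gamma([0,1])$. This is a contradiction for large $t$.

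\medskip
\textbf{Item ii).} Let $j_n:=4^n-2^n$. Set $g:=1/4$ on the windows $(j_n,4^n]$, $n\ge1$, and $g:=1$ at all other positive integers. The windows have density zero, so $\varphi^*=1$. Also $Z(1)=\infty$, so $\Phi$ is strictly increasing. Take $\phi=1/2$. The ratio $\nu_\phi(k)/\nu_\phi(k-1)$ equals $2$ on the windows and $1/2$ elsewhere. Consequently, under $\nu_\phi$ conditioned on $k>j_n$, we have $k/4^n\to1$ in $L^2$, and $\nu_\phi(j_n)/\nu_\phi\{k>j_n\}\le2^{-2^n}$.

Given $N$, choose $n$ with $16^n\le N<16^{n+1}$. Let $B$ be the event that $\eta(x)>j_n$ at all multiples $x$ of $4^n$ in $[1,N/2]$, and let $\mu^N:=\bar\nu_N(\,\cdot\,|B)$. This sequence is associated to the function $\gamma=R(1/2)+\one_{[0,1/2]}$. Since $\nu_\phi(k)\ge2^{-k}/Z(\phi)$, we have $H(\mu^N|\bar\nu_N)=-\log\bar\nu_N(B)\lesssim N$.

Counting transitions as in \eqref{eq:crossings}, the process leaves $B$ before time $T$ with probability at most $TN^32^{-2^n}$, which tends to zero. The law of $\eta_t$ is bounded by $\bar\nu_N/\bar\nu_N(B)$ and gives mass $1-o(1)$ to $B$. It is therefore within $o(1)$ of $\mu^N$ in total variation. A weak solution satisfying \eqref{eq:main} would then have $\rho_t=\gamma$ for all $t$. In that case $\varphi_t=\Phi(\gamma)$ has a jump at $1/2$, contrary to item i) of Definition \ref{def:weak}.\qed

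\end{document}
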